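\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\gl}{GL}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\stab}{Stab}
\DeclareMathOperator{\tp}{tp}
\def\dpr{\mathrm{dp\text{-}rk}}
\def\sub{\subseteq}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fo}{\mathfrak o}
\newcommand{\CO}{\mathcal O}
\newcommand{\CY}{\mathcal Y}
\newcommand{\CQ}{\mathcal Q}
\newcommand{\ep}{\varepsilon}
\newcommand{\gen}[1]{\langle #1\rangle}

\newtheorem{introtheorem}{Theorem}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
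\newtheorem{remark}[theorem]{Remark}

\title{Unstable simple groups of finite dp-rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study unstable definably simple groups $G$ of finite dp-rank, with no ambient field or topology. We assume that some finite subset of $G$ has trivial centralizer and that subgroups of finite exponent are solvable-by-finite; both conditions are necessary for linearity. We show that the Shelah expansion of an elementary extension of $G$ interprets an infinite field $K$. Unless $K$ has positive characteristic, some externally definable section of that extension is a subgroup of full dp-rank of a simple algebraic group over $K$, and if $G$ is simple then it is linear, of degree at most its dp-rank. The role of the tangent space is played by abelian sections of an infinitesimal subgroup.
\end{abstract}

\maketitle
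\tableofcontents

\section{Introduction}

Halevi, Hasson and Peterzil \cite{HHP} proved that a definably simple group interpretable in a $V$-minimal, power bounded $T$-convex or $p$-adically closed field is linear over the valued field or over its residue field. In the unstable cases their representation is the adjoint one. It comes from differentiating conjugation, in coordinates supplied by the ambient field. All of these groups have finite dp-rank, and it is natural to ask whether this alone accounts for the field and for linearity. For stable groups the question includes the central difficulty of the Cherlin--Zilber conjecture. We address the unstable case.

Recall that a non-abelian group is \emph{definably simple} if it has no proper non-trivial definable normal subgroup, and that the \emph{Shelah expansion} of a structure names all its externally definable sets. We consider two conditions on a group $G$:
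\begin{itemize}
\item[(C)] some finite subset of $G$ has trivial centralizer;
\item[(B)] every subgroup of $G$ of finite exponent is solvable-by-finite.
\end{itemize}
Both hold in every centerless linear group, in any characteristic. Our main theorem, proved in Section \ref{S:main}, is:

\begin{introtheorem}\label{T:main}
Let $G$ be a sufficiently saturated group, possibly with extra structure, of dp-rank $n<\omega$. Assume that $G$ is unstable, definably simple, and satisfies \textup{(B)} and \textup{(C)}. Let $M\prec G$ be small and sufficiently large. Then there is $G^*\succ G$ whose Shelah expansion interprets an infinite field $K$, such that either $K$ has positive characteristic or the following holds.

There are an absolutely simple adjoint $K$-group $H$, a subgroup $P\le G^*$ and a homomorphism $\alpha:P\to H(K)$, with $P$ and $\alpha$ definable in the Shelah expansion, such that
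\begin{enumerate}
\item $\dpr(\alpha(P))=\dpr(H(K))=\dim H\cdot\dpr(K)\le n$;
\item $P$ contains a non-trivial normal subgroup of $M$, and $\alpha$ is injective on $P\cap M$;
\item if $G$ is simple then $M\le P$, so $M$ embeds in $H(K)\le\gl_n(K)$.
\end{enumerate}
\end{introtheorem}

Here ``sufficiently large'' means that $M$ contains a certain fixed element. The field $K$ has finite dp-rank, so by Johnson's theorem \cite[Theorem 1.2]{J6} it is algebraically closed, real closed, or has a non-trivial definable henselian valuation. Thus the fields occurring in \cite{HHP} are of the only possible kinds. In distal structures the first alternative cannot occur, and we get:

\begin{introcorollary}\label{C:distal}
Let $G$ be an infinite simple group of dp-rank $n<\omega$, interpretable in a sufficiently saturated distal structure. Then $G$ is linear if and only if it satisfies \textup{(B)} and \textup{(C)}. In that case it embeds in $\gl_n(F)$ for a field $F$ of characteristic $0$.
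\end{introcorollary}

The proof of Theorem \ref{T:main} starts by constructing infinitesimal subgroups $\nu\le G$ as stabilizers of types (Section \ref{S:inf}), and proving an indecomposability theorem for their commutators (Section \ref{S:comm}). The main difficulty is to show, with no derivatives at hand, that $\nu$ has abelian sections on which it acts non-solvably. A priori, conjugation might distort the sizes of small elements so much that there are none. In Section \ref{S:ab} we use a counting argument with many abelian subgroups to find a scale preserved by a group much larger than $\nu$. If there are no suitable abelian sections, this scale carries a non-abelian chief factor. Section \ref{S:chief} shows that such a factor behaves like a stable group, which leads to a contradiction. The field is then built from germs of endomorphisms of an abelian section (Section \ref{S:field}).

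\begin{remark}
Condition (C) follows from the descending chain condition on centralizers. It is also automatic if $G$ is definable in the home sort of a geometric structure: an element centralizing a model has a centralizer of full dimension, hence a finite conjugacy class. Condition (B) holds in torsion-free groups.
\end{remark}

\begin{remark}
Theorem \ref{T:main} is not a complete algebraicity theorem. We do not know whether (B) and (C) are redundant, whether linearity holds when $K$ has positive characteristic, or whether $M\le P$ for all definably simple $G$. We also do not know whether a field is interpretable in $G$ itself. In general, fields can first appear in the Shelah expansion, even for weakly o-minimal structures \cite{Wal}.
\end{remark}

\noindent{\bf Previous work.}
Definably simple groups in o-minimal structures were classified by Peterzil, Pillay and Starchenko \cite{PPS}, using the trichotomy theorem. Gismatullin, Halupczok and Macpherson \cite{GHM} classified those definable in the home sort of a $1$-h-minimal field. In those settings, and in that of \cite{HHP}, the conclusions are sharper than ours. For abstract groups, Wagner \cite{Wag} proved that dp-minimal groups are nilpotent-by-finite, and Johnson \cite{Jt} topologized groups definable in visceral theories.

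Several of our tools adapt earlier ideas. Infinitesimal subgroups are central to \cite{HHP} and to Johnson's work on dp-finite fields; our grids are a variant of his coordinate configurations \cite{J1}. Lemma \ref{L:breadth} is a version of a chain condition from \cite{CKS}. Lemma \ref{L:field} follows the linearization arguments of Zilber and of Loveys--Wagner \cite{LW}; compare \cite{HP}. The counting argument uses a superimposed code, in the spirit of \cite{KS}.

\section{Preliminaries and Notation}

\subsection{The setting}
Throughout, $G$ is an infinite group with extra structure, a monster model of its theory $T$, and $\dpr(G)=n<\omega$. ``Definable'' means definable in $G^{eq}$ with parameters. A set or a global type is \emph{invariant} if it is $\aut(G/E)$-invariant for some small $E$. We write $x^g=g^{-1}xg$, $[x,g]=x^{-1}x^g$, and $C(F)$ for the centralizer of $F$.

We use the basic theory of NIP and dp-rank freely \cite{Sim}. In particular, among $n+1$ mutually $E$-indiscernible sequences, one remains indiscernible over $E$ and any given element of $G$. An invariant equivalence relation either has an infinite indiscernible sequence of inequivalent elements, or is refined by equality of types over a small model. In the second case it is called \emph{bounded}.

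\subsection{Externally definable sets}
By Shelah's theorem \cite{Sh}, the Shelah expansion $G^{Sh}$ eliminates quantifiers. Hence it has the same dp-rank as $G$, and its definable sets are the externally definable ones. By compactness, a directed union or intersection of uniformly externally definable sets is externally definable. By the Baldwin--Saxl theorem, so is any intersection of uniformly externally definable subgroups. This applies to centralizers of arbitrary sets, and to arbitrary intersections of conjugates of an externally definable subgroup.

An \emph{enlargement} of $G$ is a monster model of $\mathrm{Th}(G^{Sh})$, or the result of repeating this operation finitely often. Its reduct to the language of $T$ is an elementary extension of $G$, in which all its externally definable sets are externally definable. Type-definable sets are reinterpreted in enlargements as usual.

A subgroup is \emph{closed} if it is an intersection of externally definable subgroups. If $p$ is a global type in $G$, then $\stab(p)=\{g:pg=p\}$ is closed: it is the intersection, over $X\in p$, of the right stabilizers of the externally definable sets $\{h:Xh\in p\}$. If $p$ concentrates on a type-definable set $Y$, then $\stab(p)\sub Y^{-1}Y$. The same holds, symmetrically, for left stabilizers.

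\subsection{Commuting types}
An indiscernible sequence with no last element has a global limit type. The limit types of mutually indiscernible sequences commute, and their product is the limit type of the sequence of columns. Indeed, any sequence of tuples in which all the indices increase is indiscernible.

\begin{lemma}\label{L:weight}
Let $q_0,\dots,q_n$ be pairwise commuting $E$-invariant types, possibly in infinitely many variables. If $(a_0,\dots,a_n)\models\bigotimes q_i|E$ and $x\in G$, then $a_i\models q_i|Ex$ for some $i$.
\end{lemma}
\begin{proof}
Take $(I_0,\dots,I_n)\models\bigotimes q_i^{(\omega)}|E\bar ax$. The sequences $a_i+I_i$ are mutually $E$-indiscernible, so one of them is indiscernible over $Ex$.
\end{proof}

Likewise, an invariant type in finitely many variables commutes with all but finitely many members of a pairwise commuting family of invariant types.

\subsection{Primes}
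A proper normal subgroup $\fq$ of a group $A$ is \emph{prime} if $[X,Y]\sub\fq$ implies $X\sub\fq$ or $Y\sub\fq$, for all $X,Y\trianglelefteq A$. For $F\sub A$, let $\sqrt F$ be the intersection of the primes containing $F$. By Zorn's lemma:
\begin{equation}\label{E:rad}
\parbox{0.85\textwidth}{$x\notin\sqrt F$ if and only if there is a sequence $x=x_0,x_1,\dots$ outside $\gen{F^A}$ with $x_{i+1}\in[\gen{x_i^A},\gen{x_i^A}]$ for all $i$.}
\end{equation}
In particular, $\sqrt B=B$ if $A/B$ has no non-trivial abelian normal subgroup. Also, $\sqrt B$ contains every normal subgroup that is solvable modulo $B$.

\section{Infinitesimal subgroups}\label{S:inf}

\subsection{Grids}
A subgroup of $G$ is \emph{wide} if it contains an infinite type-definable set. For subgroups $K,L$, write $K\lesssim L$ if every infinite type-definable $Y\sub K$ has an infinite type-definable subset $Y'$ with $Y'Y'^{-1}\sub L$. This relation is transitive and invariant under conjugation. By compactness, if $K\lesssim L_i$ for a small family $(L_i)$, then $K\lesssim\bigcap L_i$. If $K$ is wide and $K\lesssim L$, then $K\cap L$ is wide.

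\begin{definition}
A \emph{grid} of width $r$ in $K$ over $E$ consists of mutually $E$-indiscernible non-constant sequences $(b^1_i)_i,\dots,(b^r_i)_i$, called rows, in an $E$-type-definable subset of $K$, such that
\[b^1_i,\dots,b^r_i\in\acl(E,c_i),\qquad\text{where }c_i=b^1_i\cdots b^r_i.\]
We call $(c_i)$ its \emph{product sequence}. For wide $K$, let $r(K)$ be the maximal width of a grid in $K$.
\end{definition}

No row is indiscernible over $Ec_i$, so $1\le r(K)\le n$. By Ramsey's theorem and compactness, we may change the index set of a grid or enlarge its base.

\begin{lemma}\label{L:grid}
Let $(c_i)_{i<\omega}$ be the product sequence of a grid of width $r(K)$ in $K$ over $E$. Let $\Delta$ be the set of $\ep$ for which there are $c_i'$ such that both $(c_0,c_0',c_1,c_1',\dots)$ and $(c_0,c_0'\ep,c_1,c_1'\ep,\dots)$ are $E$-indiscernible. Then $\Delta\sub\stab(\lim c_i)$ and $K\lesssim\gen\Delta$.

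In particular, if $L\le K$ is wide and $r(L)=r(K)$, then $K\lesssim L$.
\end{lemma}
\begin{proof}
For $\ep\in\Delta$, the sequences $(c_i)$, $(c_i')$ and $(c_i'\ep)$ have the same limit type. This gives the first assertion.

Extend the grid to the index set $\mathbb Q$, and let $q_m$ be the limit type of its columns as the index increases to $m+1$. Let $Y\sub K$ be infinite and type-definable. Let $F_0$ contain $E$, the extended grid and parameters for $Y$, and pick $b\in Y\setminus\acl(F_0)$.

We claim that if $F\supseteq F_0$, $b\notin\acl(F)$, and $c$ is the product of a realization of $q_m|Fb$, then $b\notin\acl(F,cb)$. Take a non-constant $F$-indiscernible sequence $(b_j)$ in $\tp(b/F)$, and a Morley sequence of $q_m$ over $F(b_j)_j$. The rows of the latter, together with $(b_j)$, are mutually $F$-indiscernible. If $b\in\acl(F,cb)$, then $c$, and hence the whole column, is algebraic over $F,cb$. We would then have a grid of width $r(K)+1$. This proves the claim.

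Choose successively realizations of $q_0,q_1,\dots$ over $F_0b$ and all previous choices, and let $c_0',c_1',\dots$ be their products. Then $(c_0,c_0',c_1,c_1',\dots)$ is $E$-indiscernible. By the claim, the set $Y'$ of conjugates of $b$ over $F_0\cup\{c_m'b:m<\omega\}$ is infinite. An automorphism over this set sending $b$ to $b'$ sends $c'_m$ to $c_m'bb'^{-1}$. So $bb'^{-1}\in\Delta$ for all $b'\in Y'$, and $Y'Y'^{-1}\sub\gen\Delta$.

For the last assertion take the grid inside $L$. Then $\stab(\lim c_i)\le L$.
\end{proof}

\subsection{Admissible subgroups}
\begin{definition}
For a subgroup $\nu$ and a set $X\sub G$, write $\nu\ll X$ if there are a countable $Z\sub X$ and pairwise commuting global types $(p_j)_{j<\omega}$, finitely satisfiable in $Z$, with $\ep p_j\ep'=p_j$ for all $\ep,\ep'\in\nu$. We say that $Z$ \emph{witnesses} this.
\end{definition}

\begin{lemma}\label{L:SIN}
Let $Z$ witness $\nu\ll X$. Every closed subgroup containing $Z$ contains $\nu$, and every closed subgroup normalized by $Z$ is normalized by $\nu$. If $\nu$ is type-definable, the same holds in every enlargement.
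\end{lemma}
\begin{proof}
Write $p_0$ as the limit of an ultrafilter on $Z$. The equality $p_0\ep=p_0$ depends only on $\tp(\ep/Z)$, and it persists over elementary extensions. So for externally definable $D$ and $\ep\in\nu$, we have $m\in D\Leftrightarrow m\ep\in D$ for almost all $m\in Z$. This gives the first assertion. A closed subgroup normalized by $Z$ is an intersection of externally definable subgroups normalized by $Z$. Apply the first assertion to their normalizers.
\end{proof}

\begin{lemma}\label{L:exist}
Let $K$ be wide, and let $\Gamma$ be a small subgroup with $K\lesssim K^g$ for all $g\in\Gamma$. Then there is a closed type-definable $\nu\le K$, normalized by $\Gamma$, such that $K\lesssim\nu$ and $\nu\ll K\cap X$ for every definable $X\supseteq\nu$.
\end{lemma}
\begin{proof}
We define subgroups $K=K_0\ge K_1\ge\cdots$ with $K\lesssim K_i$. Take a grid of maximal width in $K_i$, indexed by $\omega\cdot\omega$. Its product sequence lies in a type-definable $Y_i\sub K_i$. Let $u_j$ be the limit type of the $j$-th block of this sequence, and put
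\[K_{i+1}=\bigcap_{g\in\Gamma}\ \bigcap_{j<\omega}\stab(u_j)^g.\]
This group is closed and normalized by $\Gamma$, and $K\lesssim K_{i+1}$ by Lemma \ref{L:grid}. The types $p_j=u_{2j}^{-1}*u_{2j+1}$ commute and are fixed by $K_{i+1}$ on both sides. Hence
\[K_{i+1}\sub Y_i^{-1}Y_i\sub K_i\qquad\text{and}\qquad K_{i+1}\ll Y_i^{-1}Y_i.\]
So $\nu=\bigcap K_i=\bigcap Y_i^{-1}Y_i$ is as required.
\end{proof}

Among the wide subgroups $R$ with $R\lesssim R^g$ for all $g\in G$, such as $G$ itself, {\bf fix one with $r(R)$ minimal}. A subgroup $K$ is \emph{large} if $R\lesssim K$. Large subgroups are preserved by conjugation and by small intersections. By Lemma \ref{L:exist}, fix a large type-definable $\nu_0\le R$ and a set $Z_0$ witnessing $\nu_0\ll R$.

\begin{definition}
A subgroup $\nu\trianglelefteq\nu_0$ is \emph{admissible} if it is large, type-definable, and $\nu\ll\nu_0\cap X$ for every definable $X\supseteq\nu$.
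\end{definition}

Let $K$ be large and $\Gamma$ small. Apply Lemma \ref{L:exist} to $K\cap\nu_0$ and $\gen{\Gamma,Z_0}$, and then apply Lemma \ref{L:SIN}. We get that {\bf $K$ contains an admissible $\nu\ll K$ normalized by $\Gamma$}. We use this without further mention.

\section{Commutators in infinitesimal subgroups}\label{S:comm}

Let $\nu\trianglelefteq\Lambda$ be type-definable groups with $\nu\ll\Lambda$, and let $(p_j)$ be the witnessing types. An invariant type is \emph{central} if it concentrates on $\nu$ and is fixed under conjugation by $\nu$. The left and right stabilizers in $\nu$ of a central type coincide, and form a normal subgroup. A convolution of central types is central, and it is fixed by any element of $\nu$ that fixes one of the factors.

For $y\in\nu$ and $J\sub\omega$ of size $n+1$, let $W_{y,J}$ be the type of $\prod_{j\in J}y^{a_j}$, where $(a_j)\models\bigotimes_{j\in J}p_j$. It is central.

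\begin{lemma}\label{L:absorb}
Let $F\sub\nu$ be finite and $E$ small. There is $a\in\Lambda$, realizing some $p_k|E$, such that $[y,\ep]^a$ fixes $W_{y,J}$ for all $\ep\in F$.
\end{lemma}
\begin{proof}
Assume that $J=\{0,\dots,n\}$ and that all the data are invariant over $E$. The types $w_j=y^{p_j}$ are central and commute. Let $W_k$ be the convolution of the $w_j$ with $j\ne k$. Realize $\bigotimes w_j^{(\Zz)}$ over a small $E'\supseteq E$, and let $u_j$ be the $0$-th term of the $j$-th sequence. We have
\[u_0\cdots u_n=u_k\cdot(u_0^{u_k}\cdots u_{k-1}^{u_k}u_{k+1}\cdots u_n).\]
By centrality, the bracket realizes $W_k$ over $E'$ and the $k$-th sequence. So $W_{y,J}=w_k*W_k$ for all $k$, and Lemma \ref{L:weight} gives $k$ such that:
\begin{itemize}
\item[$(*)$] if $I=(c_i)_{i\in\Zz}\models w_k^{(\Zz)}|E'$ and $d\models W_k|E'I$, then $I\models w_k^{(\Zz)}|E',c_0d$.
\end{itemize}
If $(*)$ holds for $E'$, it holds for the subsets of $E'$ containing $E$. So a single $k$ works for all $E'$.

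Let $I\models w_k^{(\Zz)}|E$ and let $(d_i)_{i<\omega}$ be a Morley sequence of $W_k$ over $EI$. Using commutation and $(*)$ alternately, $I$ is indiscernible over $E,d_0,c_0d_1,d_2,c_0d_3,\dots$. Apply an automorphism over this set that shifts $I$. With $\delta=c_1^{-1}c_0$, we find that $(d_0,\delta d_1,d_2,\delta d_3,\dots)$ is indiscernible. The $d_i$ could have been chosen over any given parameters, so NIP yields $\delta W_k=W_k$. Hence $c_1^{-1}c_0$ fixes $W_{y,J}$ whenever $(c_0,c_1)\models w_k^{(2)}|E$.

Now take $a_0\models p_k|E$ and $a\models p_k|Ea_0F$. For $\ep\in F$, also $\ep a\models p_k|Ea_0$. So $(y^a)^{-1}y^{a_0}$ and $(y^{\ep a})^{-1}y^{a_0}$ both fix $W_{y,J}$, and hence so does $(y^a)^{-1}y^{\ep a}=[y,\ep]^a$.
\end{proof}

For the rest of this section $\nu$ is admissible. For $Y\sub\nu$, let $[\nu,Y]$ be the subgroup generated by the $[y,\ep]$ with $y\in Y$ and $\ep\in\nu$. It is normal in $\nu$.

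\begin{lemma}\label{L:breadth}
For $y_0,\dots,y_n\in\nu$ there is $l$ with $[\nu,y_l]\le[\nu,\{y_j:j\ne l\}]$. Consequently, $\nu$ has at most $n$ pairwise incomparable primes.
\end{lemma}
\begin{proof}
By compactness there is a global type $q$ concentrating on $\nu$ and fixed by $\nu$. Put $B_l=[\nu,\{y_j:j\neq l\}]$. Suppose that $y_l^\nu$ is bounded modulo $B_l$. Take a suitable small model $M$, an element $\ep\in\nu$, and $a\models q|M\ep$. Then $\ep a\equiv_Ma$, so $y_l^{\ep a}B_l=y_l^aB_l$. Thus $[\nu,y_l]\le B_l$.

If this fails for all $l$, there are mutually indiscernible sequences $(x_{l,i})_i$ in the groups $[\nu,y_l]$, pairwise distinct modulo $B_l$. The element $c=\prod_lx_{l,0}$ lies in $x_{l,i}B_l$ exactly when $i=0$. This contradicts $\dpr(G)=n$.

Given incomparable primes $\fq_0,\dots,\fq_n$, choose $y_l\in\bigcap_{j\ne l}\fq_j\setminus\fq_l$. Then some $y_l$ is central modulo $\fq_l$, which is impossible.
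\end{proof}

\begin{proposition}\label{P:indec}
Let $Y\sub\nu$ be type-definable. Then $[\nu,Y]$ is type-definable and closed, and its elements are products of boundedly many conjugates of elements of $Y^{\pm1}$. Every finite subset of $[\nu,Y]$ lies in $[\nu,\bar y]$ for some $\bar y\in Y^n$, and the relation $x\in[\nu,\bar y]$ is type-definable.
\end{proposition}
\begin{proof}
The assertion on finite subsets follows from Lemma \ref{L:breadth}. For $X\sub\nu_0$ let
\[S_X=\Big\{\prod_{l=1}^n\prod_{j=0}^ny_l^{g_{lj}}\cdot\Big(\prod_{l=1}^ny_l^{n+1}\Big)^{-1}:y_l\in Y,\ g_{lj}\in XX^{-1}\Big\}.\]
Let $X$ be the intersection of $\nu_0$ with a definable superset of $\nu$, and take witnesses for $\nu\ll X$. Let $\bar y\in Y^n$ and let $F\sub\nu$ be finite. Lemma \ref{L:absorb}, with $\Lambda=\nu_0$, gives $a_l\in X$ such that the central type $(W_{y_l,J})^{a_l^{-1}}$ is fixed by $[y_l,\ep]$ for all $\ep\in F$. Take the convolution of these $n$ types and translate it on the right. We get a type on $S_X$ fixed on the left by all these commutators.

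Letting $\bar y$, $F$ and $X$ vary, compactness gives a global type $W$ on $S_\nu$ fixed on the left by $[\nu,Y]$. Since $S_\nu\sub[\nu,Y]$, the left stabilizer of $W$ equals both $[\nu,Y]$ and $S_\nu S_\nu^{-1}$. All the assertions follow.
\end{proof}

\section{Local simplicity}

{\bf From now on, $G$ satisfies the hypotheses of Theorem \ref{T:main}.}

\begin{lemma}\label{L:cent}
If $N$ is wide, no $x\ne1$ satisfies $N^g\lesssim C(x)$ for all $g\in G$. In particular, no $x\neq1$ has a large centralizer.
\end{lemma}
\begin{proof}
Otherwise $C(F)\ne1$ for every finite $F\sub x^G$. By Baldwin--Saxl these centralizers are uniformly definable. So the directed union of the groups $C(C(F))$ is a definable normal subgroup. It contains $x$, so it equals $G$. Then some $C(F)$ centralizes the finite set given by (C), a contradiction.
\end{proof}

A subgroup $N\ne1$ is \emph{locally normal} if $N\lesssim R$ and its normalizer is large.

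\begin{proposition}\label{P:local}
Every locally normal subgroup is large.
\end{proposition}
\begin{proof}
Let $N$ be locally normal, and let $\nu$ be an admissible subgroup of its normalizer. For $1\ne x\in N$ the set $x^\nu$ is infinite, since otherwise $C(x)$ would be large. So $N$ is wide, and its intersection with any large subgroup is locally normal. For $1\ne x\in N\cap\nu$, the group $[\nu,x]$ is a type-definable locally normal subgroup of $N\cap R$.

Shrinking $N$, we may therefore assume that it is type-definable, contained in $R$, and that all its locally normal subgroups $N'$ have $r(N')=r(N)$. Then $N\lesssim N'$ for all such $N'$. Hence two conjugates of $N$ either intersect trivially, or have infinite intersection and are $\lesssim$-equivalent.

Suppose that there are finitely many equivalence classes of conjugates. Having infinite intersection is a type-definable condition, so the stabilizer of a class is a definable subgroup of finite index. Thus there is one class, and $N\lesssim N^g$ for all $g$. By the choice of $R$ we have $r(N)=r(R)$, so $N$ is large.

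Suppose that there are infinitely many classes. Take $n+1$ inequivalent conjugates, and intersect them with a large subgroup normalizing all of them. We get $n+1$ commuting wide subgroups. Their product is not direct, as $\dpr(G)=n$, so one of them has non-trivial center. Shrinking $N$ again, we may assume that it is abelian.

Take a family of maximal size of locally normal subgroups $N_1,\dots,N_j$ of conjugates of $N$ that generate their direct product $K$. Here $j\le n$. If $N^g\cap K=1$, then intersecting $N^g$ and the $N_i$ with a large subgroup normalizing all of them gives a bigger family. So $N^g\cap K\neq1$, and hence $N^g\lesssim K$, for all $g$. As $K$ is abelian, this contradicts Lemma \ref{L:cent}.
\end{proof}

\begin{corollary}\label{C:normal}
Let $\nu$ be admissible. Every non-trivial normal subgroup $N$ of $\nu$ is large, contains an element of infinite order, and contains a non-trivial perfect normal subgroup of $\nu$. The trivial subgroup of $\nu$ is prime.
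\end{corollary}
\begin{proof}
The first and last assertions follow from Proposition \ref{P:local} and Lemma \ref{L:cent}. Let $N'\le N$ be admissible. It is infinite and has no non-trivial solvable normal subgroup. So by (B) and compactness it has an element of infinite order. For $1\neq x\in N'$ there is $u\in N'$ with $[x,x^u]\ne1$. By compactness there are $x_i,u_i\in N'$ with $x_0\neq1$ and $x_i=[x_{i+1},x_{i+1}^{u_i}]$ for all $i<\omega$. The normal closure of the $x_i$ in $\nu$ is perfect.
\end{proof}

\begin{lemma}\label{L:general}
Let $D\le\nu_0$ be an infinite type-definable subgroup. There are $s<\omega$ and $(g_i)_{i<\omega}$ in $\nu_0$ such that any $s$ of the groups $D^{g_i}$ generate a large subgroup.
\end{lemma}
\begin{proof}
Let $(g_i)$ be the product sequence of a grid of maximal width in $\nu_0$, over a base defining $D$. The value of $r$ on the group generated by $m$ of the $D^{g_i}$ depends only on $m$, and is constant for $m\ge s$, for some $s$. By Lemma \ref{L:grid}, all groups generated in this way by $s$ terms of an indiscernible extension of $(g_i)$ are $\lesssim$-equivalent. Let $K$ be one generated by $s$ of the original terms.

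Let $\ep\in\Delta$, with witnesses $g_i'$, and put $K'=\gen{D^{g_i'}:i<s}$. Then $K$ is equivalent both to $K'$ and to $K'^\ep$, and hence to $K^\ep$. So the group $L$ of all $g$ with $K^g$ equivalent to $K$ is large. Let $Z$ witness $\nu\ll L$, with $\nu$ admissible. By Lemma \ref{L:exist}, $K$ has a wide closed subgroup normalized by $Z$, and hence by $\nu$. This subgroup is locally normal, so it is large.
\end{proof}

\section{Non-abelian chief factors}\label{S:chief}

Let $\nu\trianglelefteq\Lambda$ be type-definable groups with $\nu\ll\Lambda$. Let $Q<A$ be invariant normal subgroups of $\nu$, both normalized by $\Lambda$. Assume that $A/Q$ is non-abelian and lies in every non-trivial normal subgroup of $\nu/Q$. Then $C_\nu(A/Q)=Q$.

An \emph{ordered row} consists of an $E$-indiscernible sequence $(b_t,e_t)$ with $b_t\in A$, and an $E$-invariant relation $\CY(b,e)$ depending only on $bQ$ and $e$, such that $\CY(b_t,e_s)$ holds exactly when $s\le t$. Here $E$ is any small set.

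\begin{proposition}\label{P:chief}
Let all the data be invariant over a model $M$ of size at most $\kappa\ge|T|$, and let $\lambda=\beth_{(2^\kappa)^+}$.
\begin{enumerate}
\item There is no ordered row.
\item There is no sequence $(x_t)_{t<\lambda}$ in $\nu$ such that the groups $N_t=\gen{x_t^\nu}$ decrease and $x_t\notin N_{t+1}Q$ for all $t$.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $\approx$ for congruence modulo $Q$, and fix $x_*\in A\setminus Q$, which we add to $M$.

\emph{Step 1: generic elements.}
For $x\in A\setminus Q$, the type $W_{x,J}$ concentrates on $A$. By Lemma \ref{L:absorb}, its stabilizer in $\nu$ is a normal subgroup not contained in $Q$. So this stabilizer meets every coset of $Q$ in $A$.

Let $W=W_{x,J}$ and $W'=W_{x',J'}$ with $J\cap J'=\emptyset$, and let $E\supseteq Mxx'$. Take $c'\models W'|E$, an element $c''\approx c'$ fixing $W$, and $c\models W|Ec'c''$. Then $cc'\approx cc''\models W|E$. As $W$ and $W'$ commute, $cc'$ is likewise congruent to a realization of $W'|E$. So the realizations of $W|E$ and of $W'|E$ represent the same cosets. Comparing with a third type, this holds for all $J,J'$.

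For $E\supseteq M$, call $c$ \emph{generic over $E$} if it is congruent to a realization of $W_{x_*,J}|E$. Then:
\begin{itemize}
\item[(a)] every realization of $W_{x,J}|Ex$, with $x\in A\setminus Q$, is generic over $E$;
\item[(b)] if $c$ is generic over $E$ and $e\in A\cap E$, then $ec$ is generic over $E$.
\end{itemize}

\emph{Step 2: grids modulo $Q$.}
We now allow cosets of $Q$ in parameter sets. An element $b\in A$ is \emph{bounded over $F$} if $bQ$ has a small orbit under $\aut(G/F)$. This notion is transitive. By ``realizing $q$ over $F$'' we mean realizing it over a set of representatives. Invariance gives:
\begin{itemize}
\item[(c)] if $b$ is unbounded over $F$, the type $q$ is invariant over the real elements of $F$, and $\bar a$ realizes $q$ over $Fb$, then $b$ is unbounded over $F\bar a$.
\end{itemize}

Suppose that there is an ordered row. Consider mutually $E$-indiscernible sequences
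\[(b^1_t,e_t)_t,\ (b^2_t)_t,\dots,(b^r_t)_t,\]
where $E\supseteq M$ is a small model, the first sequence is an ordered row, and the others lie in $A$ and are pairwise distinct modulo $Q$. We require that each $b_t^l$ is bounded over $E,c_tQ$, where $c_t=b^1_t\cdots b^r_t$. No row is indiscernible over $Ec_t$, so $r\le n$.

Take such an array with $r$ maximal, and extend it to a dense index set of size greater than $2^{|E|+|T|}$. Let $F_0$ contain $E$ and the array. For an index $t$, let $q_t$ be the limit type of the columns as the index increases to $t$. Then:
\begin{itemize}
\item[(d)] if $d\in A$ is unbounded over $F\supseteq F_0$, and $z$ is the product of a column realizing $q_t$ over $Fd$, then $d$ is unbounded over $F,zdQ$.
\end{itemize}
Otherwise $z$, and hence each $b$-entry of the column, is also bounded over $F,zdQ$. Take a sequence of $F$-conjugates of $d$, distinct modulo $Q$ and indiscernible over representatives of $F$. Take also a Morley sequence of $q_t$ over all of this. As in Lemma \ref{L:grid}, we obtain an array with $r+1$ rows, a contradiction.

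\emph{Step 3: the product of a realization of $q_t|F_0$ is generic over $F_0$.}
Choose disjoint sets $J_0,\dots,J_n$ of size $n+1$ such that $q_t$ commutes with $p_j$ for all $j\in\bigcup J_i$. Take $b\in A$ unbounded over $F_0$. Take $\bar a=(a_j)\models\bigotimes p_j|F_0b$, indexed by $\bigcup J_i$, and put
\[f_i(x)=\prod_{j\in J_i}x^{a_j}.\]
Let $z_0,\dots,z_n$ be the products of successive realizations of $q_t$ over $F_0b\bar a$.

We claim that $b$ is unbounded over $F_0,\bar a,z_0f_0(b)Q,\dots,z_nf_n(b)Q$. By (c) it is unbounded over $F_0\bar a$. Add the cosets one at a time. If $f_i(b)$ is unbounded over the current set, use (d). If it is bounded, first add $f_i(b)Q$, and then use (c). This proves the claim.

So some automorphism $\sigma$ fixing this set sends $b$ to an element $b'\not\approx b$. Then
\[\sigma(z_i)\approx z_if_i(b)f_i(b')^{-1}\qquad(i\le n).\]
By commutation, $\bar a$ realizes $\bigotimes p_j$ over $F_0b\bar z$. By Lemma \ref{L:weight} there is $i$ such that $(a_j)_{j\in J_i}$ realizes $\bigotimes_{J_i}p_j$ over $F_0b\bar zb'$.

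Put $x=bb'^{-1}$. Then $f_i(b)f_i(b')^{-1}=\prod_{j\in J_i}x^{a_ju_j}$, where $u_j\in\nu$ is a word in $b'$ and the $a_l$ with $l<j$. Since $p_j$ is fixed by $\nu$, this element realizes $W_{x,J_i}|F_0\bar zx$. By (a) and (b), $\sigma(z_i)$ is generic over $F_0$. Hence so is $z_i$.

\emph{Step 4: proof of (1).}
By Step 3 we can realize all the $q_t|F_0$ by columns whose products lie in one coset $cQ$. These columns have the same type over $E$, so they are conjugate over $E,cQ$. Their first entries are therefore bounded over $E,cQ$, and lie in at most $2^{|E|+|T|}$ cosets. But the first entry of the $t$-th column satisfies $\CY(\cdot,e_s)$ exactly when $s<t$. So these cosets are pairwise distinct, a contradiction.

\emph{Step 5: proof of (2).}
Take $(y_0,\dots,y_n)\models\bigotimes_iW_{x_*,J_i}|M$, with the $J_i$ disjoint. Suppose that $g\in\nu$ centralizes all the $y_i$ modulo $Q$. By Lemma \ref{L:weight}, some $y_i$ is generic over $Mg$. So $g$ centralizes, modulo $Q$, every element generic over $Mg$. By (b) these elements generate $A$. Hence $g\in Q$.

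Given $(x_t)$ as in (2), choose $g_t\in N_t\setminus N_{t+1}Q$ centralizing modulo $Q$ the longest possible initial segment $y_0,\dots,y_{l-1}$. Then $l\le n$. Keep $\lambda$ many indices with the same $l$, and put $b_t=y_l^{g_t}$. Let $\CY(b,x)$ say that $b\approx y_l^h$ for some $h\in\gen{x^\nu}$ centralizing $y_0,\dots,y_{l-1}$ modulo $Q$.

If $s\le t$, then $\CY(b_t,x_s)$ holds. If $s>t$ and $h$ witnessed $\CY(b_t,x_s)$, then $g_th^{-1}$ would contradict the choice of $g_t$. The Erd\H{o}s--Rado theorem now yields an ordered row, contradicting (1).
\end{proof}

\begin{lemma}\label{L:chain}
Let $\nu$ be admissible and $\lambda$ small. There is a sequence $(x_t)_{t<\lambda}$ in $\nu\setminus\{1\}$ such that the groups $N_t=\gen{x_t^\nu}$ decrease, and
\[x_t\notin N_{t+1}\fq\quad\text{for every prime $\fq$ of $\nu$ with }x_t\notin\fq.\]
This property of $(x_t)$ persists in enlargements.
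\end{lemma}
\begin{proof}
First, the intersection $S$ of all large subgroups is trivial. Otherwise $S$ is locally normal, hence large, hence admissible. By Corollary \ref{C:normal} it is simple. Take $1\ne x\in S$. By Proposition \ref{P:indec}, $S=[S,x]$ is contained in the set of products of boundedly many $G$-conjugates of $x^{\pm1}$. As $S$ is normal in $G$, it equals this definable set, so $S=G$. Now Proposition \ref{P:chief}(1), with $A=\nu=\Lambda=G$ and $Q=1$, says that $G$ is stable. This is a contradiction.

Given $x_t$, take a maximal family of non-trivial primes $\fq_i$ omitting $x_t$ such that $x_t\in\fq_i\fq_j$ for $i\neq j$. They are incomparable, so the family is finite. Choose $x_{t+1}\ne1$ in $N_t\cap\bigcap\fq_i$ with $x_t\notin N_{t+1}$. This is possible since $S=1$. A prime $\fq$ with $x_t\in N_{t+1}\fq\setminus\fq$ would be non-trivial, and could be added to the family. At limit stages take any $x_t\ne1$ in the large group $\bigcap_{s<t}N_s$.

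The property says that $x_t\in\sqrt{\{b\}}$ for all $b\in x_tN_{t+1}$. By \eqref{E:rad}, a failure is witnessed by the type of a countable tuple, in the language of $T$. So the property persists in enlargements.
\end{proof}

\section{Abelian sections}\label{S:ab}

An \emph{abelian $\nu$-section} is an abelian quotient $A/B$, where $B\trianglelefteq A\le G$ are externally definable and normalized by $\nu$. In this section we prove:

\begin{proposition}\label{P:ab}
There is an admissible $\nu_1$ such that every non-trivial normal subgroup of $\nu_1$ acts non-solvably on some abelian $\nu_1$-section.
\end{proposition}

Call $X$ \emph{inert} in an admissible group $\nu$ if it is a non-trivial perfect normal subgroup of $\nu$ that centralizes all abelian $\nu$-sections. By Corollary \ref{C:normal}, it suffices to find an admissible group with no inert subgroup.

\begin{lemma}\label{L:inert}
If $X$ is inert in $\nu$ and $B\trianglelefteq\nu$ is closed, then $[X,\sqrt B]\le B$.
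\end{lemma}
\begin{proof}
It suffices to show that $[X,\sqrt B]\le D$ for each externally definable $D\ge B$ normalized by $\nu$. Let $D'$ be the preimage in $N_G(D)$ of the centralizer of $XD/D$. It is externally definable and normalized by $\nu$.

Suppose that $Y\trianglelefteq\nu$ is abelian modulo $D'$. The center of the centralizer of its image in $N_G(D')/D'$ is an abelian $\nu$-section containing that image. So $[X,Y]\le D'$, that is, $[X,[X,Y]]\le D$. As $X$ is perfect, the three subgroups lemma gives $Y\le D'$. Thus $\nu/(D'\cap\nu)$ has no non-trivial abelian normal subgroup, and $\sqrt B\le D'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:ab}]
Assume that every admissible group has an inert subgroup.

\emph{Step 1: choice of the data.}
Take $a\in\nu_0$ of infinite order. Let $C=Z(C(a))\cap\nu_0$ and $D=\{c^{n!}:c\in C\}$. Apply Lemma \ref{L:general} to $D$, obtaining $s$ and the $g_i$. Choose $\ell$ with $2^\ell>n(2\ell+1)^s$. Keep $2^\ell$ of the $g_i$, indexed by $I=\{0,1\}^\ell$, and put $C_i=C^{g_i}$. Now choose, in this order:
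\begin{itemize}
\item an admissible $\Lambda$ contained in the group generated by any $s$ of the $D^{g_i}$, $i\in I$, and a subgroup $X_\Lambda$ inert in $\Lambda$;
\item an admissible $\nu\ll X_\Lambda$, with witnesses $Z$ and $(p_j)$, and a subgroup $X$ inert in $\nu$;
\item a sequence $(x_t)_{t<\lambda}$ in $\nu$ as in Lemma \ref{L:chain}, with $\lambda=\beth_{(2^\kappa)^+}$, where $\kappa\geq|T|$ bounds the number of parameters defining $\Lambda$ and $\nu$;
\item an admissible $N\le X\cap\bigcap_t\gen{x_t^\nu}$.
\end{itemize}

\emph{Step 2: counting.}
Each $C_i\cap N$ is infinite. Order $I$, and consider the subcubes $S\sub I$ obtained by fixing at most $s$ coordinates. There are at most $(2\ell+1)^s$ of them. Define a map on $\prod_{i\in I}(C_i\cap N)$ by
\[(u_i)_{i\in I}\longmapsto\Big(\prod_{i\in S}u_i\Big)_S.\]
Its domain has dp-rank at least $2^\ell$, and its range has dp-rank at most $n(2\ell+1)^s$. So two distinct tuples $(u_i)$ and $(u_i')$ have the same image. Put $z_i=u_i^{-1}u_i'\in C_i\cap N$.

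Every non-empty subset of $I$ of size at most $s$ meets some subcube $S$ in exactly one point. Reducing the corresponding equation modulo a normal subgroup, we see that
\begin{equation}\label{E:code}
\text{a normal subgroup of $\nu$ that omits some $z_i$ omits more than $s$ of them.}
\end{equation}

\emph{Step 3: a scale preserved by $\Lambda$.}
Let $\CQ$ be the family of normal subgroups of $\nu$ that contain $\sqrt F$ for each of their finite subsets $F$. It contains the trivial group and is closed under unions of chains.

For $z\ne1$, at most $n$ members of $\CQ$ are maximal among those omitting $z$. Indeed, given finitely many such $Q_j$, there are finite $F_j\sub Q_j$ with $z\in\sqrt{F_j\cup F_k}$ for $j\neq k$. Choose primes $\fq_j\supseteq F_j$ omitting $z$. They are pairwise incomparable, so Lemma \ref{L:breadth} applies.

Let $Q\in\CQ$ be maximal among the members that do not contain all the $z_i$. If $z_i\notin Q$, then $Q$ is maximal among the members omitting $z_i$. The group $C_i$ normalizes $\nu$ and fixes $z_i$, so it permutes these at most $n$ subgroups. Hence $D^{g_i}$ normalizes $Q$. By \eqref{E:code}, {\bf $\Lambda$ normalizes $Q$}.

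Fix $z=z_i\notin Q$. The group $Q$ has finitely many conjugates under automorphisms fixing $z$ and the parameters of $\nu$. So it is invariant over a set of size at most $\kappa$.

Let $Q^+$ be the least member of $\CQ$ containing $Q$ and $z$. It lies in every member properly containing $Q$, so $\Lambda$ normalizes it. If $x\in\nu\setminus Q$ and $y\in Q^+$, then $y\in\sqrt{F\cup\{x\}}=\sqrt{[\nu,F\cup\{x\}]}$ for some finite $F\sub Q$. By Proposition \ref{P:indec} and Lemma \ref{L:inert}, we get $[X,y]\le[\nu,x]Q$. Hence
\begin{equation}\label{E:mono}
A:=[X,Q^+]Q\le[\nu,x]Q\qquad\text{for all }x\in\nu\setminus Q.
\end{equation}

\emph{Step 4: $A\neq Q$.}
Suppose that $A=Q$. Since $z^\Lambda\sub N\cap Q^+$ and $N\le X$, the type-definable set $Y=\{[z^g,z^h]:g,h\in\Lambda\}$ lies in $Q$. The group $B=[\nu,Y]$ is closed and normal in $\Lambda$, and $\gen{z^\Lambda}$ is nilpotent modulo $B$. Lemma \ref{L:inert}, applied in $\Lambda$, gives $[z,m]\in B$ for all $m\in Z$.

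By Proposition \ref{P:indec} and compactness, there is one $\bar b\in Y^n$ with $[z,m]\in[\nu,\bar b]$ for all $m\in Z$. Let $\ep\in\nu$, and let $c$ realize $p_0$ over $\ep$ and all the data. As $p_0\ep=p_0$, both $z^c$ and $z^{c\ep}$ are congruent to $z$ modulo $[\nu,\bar b]$. Hence so is $z^\ep$. Thus $z$ is central in $\nu/[\nu,\bar b]$, and $z\in\sqrt{\bar b}\le Q$. This is a contradiction.

\emph{Step 5: conclusion.}
Suppose that $A/Q$ is abelian. For $y\in A$, the type-definable set $Y=\{[y,y^u]:u\in\nu\}$ lies in $Q$, and $y\in\sqrt{[\nu,Y]}$. So $[X,A]\le Q$ by Lemma \ref{L:inert}. As $X$ is perfect, the three subgroups lemma gives $A=Q$, contrary to Step 4.

So $A/Q$ is non-abelian. By \eqref{E:mono} it is the least non-trivial normal subgroup of $\nu/Q$. Hence $A$ is invariant over the same set as $Q$, it is normalized by $\Lambda$, and $Q$ is prime. Since $z\in\gen{x_t^\nu}\setminus Q$, no $x_t$ lies in $Q$. By Lemma \ref{L:chain}, the sequence $(x_t)$ contradicts Proposition \ref{P:chief}(2).
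\end{proof}

\section{Interpreting a field}\label{S:field}

The next lemma holds in any enlargement. Let $\fo$ be $\Zz$ or $\mathbb F_p[t]$. Let $V\neq0$ be a definable abelian group that is a torsion-free $\fo$-module, with each scalar acting definably. A definable submodule is \emph{essential} if it meets every non-zero definable submodule non-trivially.

\begin{lemma}\label{L:field}
Let a definable group $P$ act definably on $V$ by module automorphisms. Let $a\in P$, and assume that no $a^e$, $e\ge1$, fixes an essential submodule pointwise. Then there are a definable field $k\supseteq\fo$ and a definable homomorphism $\rho:P\to\gl_d(k)$ such that $\rho(a)$ has infinite order.
\end{lemma}
\begin{proof}
Non-zero submodules are infinite. So the length of a direct sum of non-zero definable submodules is at most $\dpr(V)$. Hence some finite direct sum $\bigoplus U_i$ of definable submodules is essential, where each $U_i$ is \emph{uniform}: any two of its non-zero definable submodules meet non-trivially.

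For $U=U_i$, consider the definable homomorphisms from non-zero definable submodules of $U$ to $V$. Identify two of them if they agree at a non-zero point. Let $L$ be the resulting set of germs, and let $D$ be the set of germs with values in $U$. Non-zero germs are injective. So $D$ is a division ring with $\fo$ in its center, and $L$ is a right $D$-vector space on which $P$ acts linearly. Linearly independent germs have representatives whose images form a direct sum, so $L$ is finite dimensional.

An element acting trivially on the spaces $L$ attached to all the $U_i$ fixes an essential submodule. So we may choose $U$ such that $a$ has infinite order on $L$. Fix a basis of $L$. The matrix entries of the elements of $P$ form an infinite set $X\sub D$, represented by a definable family of maps.

Suppose that $d_1,\dots,d_j\in D$ and that $\bar x\mapsto\sum x_id_i$ is injective on $X^j$. By saturation there is $0\ne v\in U$ such that the set $X'$ of germs in $X$ having a representative in the family defined at all the $d_i(v)$ is infinite. The value at $v$ of a representative of $\sum x_id_i$ determines $\bar x\in X'^j$. Hence $j\le\dpr(U)$.

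Take such $d_1,\dots,d_j$ with $j$ maximal. Then every element of $D$ has the form
\[(x-x')^{-1}\sum_i(x_i'-x_i)d_i,\qquad x\ne x',\]
with $x,x',x_i,x_i'\in X$. So $D$, $L$ and the action are definable. The center $k$ of $D$ is an infinite field, and $[D:k]\le\dpr(D)$. Regard $L$ as a $k$-vector space.
\end{proof}

Let $\nu_1$ be as in Proposition \ref{P:ab}. Let $\nu\ll\nu_1$ be admissible, with witness $Z$.

\begin{proposition}\label{P:rep}
Let $1\ne N_*\trianglelefteq\nu$. Some enlargement has an infinite definable field $k$ such that either $k$ has positive characteristic, or there are a definable subgroup $P\supseteq Z\cup N_*$ and a definable homomorphism $\rho:P\to\gl_d(k)$ with $\rho(N_*)$ non-solvable.
\end{proposition}
\begin{proof}
By Corollary \ref{C:normal}, there is an element $a$ of infinite order in all the derived subgroups of $N_*$. Take an admissible $N\le\bigcap_{e\ge1}\gen{(a^e)^\nu}$, and an abelian $\nu_1$-section $V$ on which $N$ acts non-solvably. Pass to an enlargement, so that $V$ is definable. Its normalizer contains $Z$, and hence $\nu$.

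Let $V_j$ be the group of fixed points of the derived subgroup $N^{(j)}$. The $V_j$ are uniformly externally definable, so $V_\infty=\bigcup V_j$ is externally definable. It is normalized by $Z$, and hence by $\nu$. Since $N^{(j)}$ is generated by a type-definable set, $V\setminus V_j$ is type-definable. By compactness $V_\infty\neq V$.

Suppose that $(N-1)v\sub V_\infty$. By compactness $(N-1)v\sub V_j$ for some $j$. Then $g\mapsto gv-v$ is a homomorphism on $N^{(j)}$, so $v\in V_{j+1}$. Thus $N$ fixes no non-zero element of $V/V_\infty$.

Pass to another enlargement and replace $V$ by $V/V_\infty$. Let $P\supseteq Z$ be its normalizer. No definable superset of $N$ fixes a non-zero vector. So by compactness $N$ still fixes none.

Suppose that $V$ is torsion-free, and that $a^e$ fixes an essential subgroup $U$ pointwise. The group $\bigcap_{g\in\gen Z}gU$ is non-zero by compactness. It is externally definable and $Z$-invariant, hence $\nu$-invariant. So it is fixed by $\gen{(a^e)^\nu}\supseteq N$, a contradiction. Lemma \ref{L:field} now applies with $\fo=\Zz$. Since $\rho(a)\neq1$, the group $\rho(N_*)$ is not solvable.

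Otherwise, replace $V$ by $V[p]\neq0$, for a suitable prime $p$. As $N$ acts non-trivially, so does every $a^e$. Let $t\in\mathbb F_p[t]$ act as $a$. The torsion submodule of $V$ is the directed union of the groups of fixed points of the $a^{e!}$. It is externally definable, and it is proper by saturation. In a further enlargement, apply Lemma \ref{L:field} to the torsion-free quotient and the centralizer of $a$ in $P$. We get an infinite field of characteristic $p$.
\end{proof}

\section{Definably simple groups}\label{S:main}

We use the following results of Johnson \cite[Theorems 1.1 and 1.5]{J6}.

\begin{fact}\label{F:J}
Every valued field of finite dp-rank is henselian. Every unstable field of finite dp-rank, possibly with extra structure, has a definable V-topology.
\end{fact}

Let $k$ be such an unstable field, definable in a monster model. Suppose that a bounded neighborhood $B$ of $0$ is defined over a small model $M_1$. Then $\CO=\bigcup_{c\in k(M_1)}cB$ is a proper valuation ring containing $k(M_1)$; see \cite[\S2]{J6}. It is externally definable, being a directed union, and hence henselian.

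\begin{proof}[Proof of Theorem \ref{T:main}]
Fix $g_0\in\nu_0$ of infinite order, and let $M\prec G$ be small with $g_0\in M$. Take $\nu$ and $Z$ as in Section \ref{S:field}, with $\nu$ normalized by $M$. Let $\kappa\ge|T|$ bound the number of parameters defining $\nu$. Let $\Omega\sub\nu\setminus\{1\}$ be a small set containing:
\begin{itemize}
\item the terms of a sequence $(x_t)_{t<\lambda}$ as in Lemma \ref{L:chain}, with $\lambda=\beth_{(2^\kappa)^+}$;
\item for each $g\in g_0^M$, the non-trivial quotients of elements of some infinite subset of $C(g)\cap\nu$;
\item for each $1\ne g\in M$, a non-trivial commutator $[g,u]$ with $u\in\nu$.
\end{itemize}
The second item is possible because $C(g_0)\cap\nu_0$ is wide and all conjugates of $\nu$ are large. The third is possible by Lemma \ref{L:cent}.

Let $N_*=\bigcap_{x\in\Omega}\gen{x^\nu}$, a non-trivial normal subgroup of $\nu$. We regard it as a fixed subset of $G$. Apply Proposition \ref{P:rep}. If we get a field of positive characteristic, we are done. Otherwise, among all enlargements and all $k,P,\rho$ as in that proposition with $k$ of characteristic $0$, {\bf choose one with $\dpr(k)$ minimal}. Write $\rho_{\min}$ for this representation. From now on we work in this enlargement. By Lemma \ref{L:SIN}, $\nu\le P$.

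\emph{Step 1: a simple algebraic group.}
Shrink $P$ so that $\rho(\nu)$ and $\rho(P)$ have the same Zariski closure. Let $P_0$ be the preimage of its identity component. By compactness, $P$ contains a superset $X$ of $\nu$ that is definable in the language of $T$, and $\nu\ll X$. The ultrafilter defining a witnessing type concentrates on one coset of $P_0$. As in Lemma \ref{L:SIN}, this coset is fixed by $\nu$. So $\nu\le P_0$, and the Zariski closure is connected.

Since $\rho(N_*)$ is not solvable, we may compose $\rho$ with a quotient map to get
\[\rho:P\to\mathbf H(k),\]
where $\mathbf H$ is a $k$-simple adjoint group, $\rho(\nu)$ is Zariski dense, and $\rho(N_*)\neq1$. Write $\mathbf H=\mathrm{Res}_{K/k}H$, with $K/k$ finite and $H$ absolutely simple. The group $\nu\cap\ker\rho$ is a prime of $\nu$, and it is disjoint from $\Omega$.

By Lemma \ref{L:chain}, $\rho(x_t)$ lies in the normal closure of $\rho(x_s)$ in $\rho(\nu)$ exactly when $s\le t$. This relation is invariant over a set of size $\kappa$, in a sublanguage of size $\kappa$. By Erd\H{o}s--Rado, the induced structure on $k$ is unstable. So Fact \ref{F:J} applies to $k$.

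\emph{Step 2: a bound on dimension.}
We claim that the following holds, also in further enlargements. \emph{If $\Gamma\le\mathbf H(k)^m$ is a definable Zariski dense subgroup that has infinite intersection with the diagonal, then}
\begin{equation}\label{E:dim}
\dpr(\Gamma)\ge m\cdot\dim\mathbf H\cdot\dpr(k).
\end{equation}

Let $M_1$ be a small model over which all the data are defined. It contains the original $G$. Let $\CO\supseteq k(M_1)$ be as above, with maximal ideal $\mathfrak m$ and residue field $\bar k$. Reduce $\rho_{\min}$ modulo $\mathfrak m$, on the preimage of $\gl_d(\CO)$. This gives a representation over $\bar k$ whose domain contains $Z\cup N_*$, and under which $N_*$ has non-solvable image.

An infinite externally definable subfield of $\bar k$ has finite codimension, so we can restrict scalars to it. By minimality, its dp-rank is at least $\dpr(k)\geq\dpr(\bar k)$. Hence $\dpr(\bar k)=\dpr(k)$, and $\bar k$ has no proper infinite externally definable subfield.

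Let $\mathfrak h$ be the Lie algebra of $\mathbf H$. View $\mathbf H^m$ as a group of automorphisms of $\mathfrak h^m$, using a basis over $M_1$. Let $Y$ be the infinite set of elements of $\Gamma$ that lie in the diagonal and are invertible over $\CO$. Suppose that reduction modulo $\mathfrak m$ is injective on $Y$. Then for $0\ne c\in\mathfrak m$, the map $(y_i)\mapsto\sum c^iy_i$ is injective on every power of $Y$. This contradicts the finiteness of dp-rank.

So there is $1\neq y\in Y$ congruent to $1$ modulo $\mathfrak m$. Let $\delta$ be an entry of $y-1$ of minimal valuation. On the elements of $\Gamma$ congruent to $1$ modulo $\delta\CO$, the map
\[\tau(x)=\mathrm{res}\big((x-1)/\delta\big)\]
is a homomorphism to the derivations of $(\mathfrak h\otimes\bar k)^m$. These derivations are inner, so we identify them with $(\mathfrak h\otimes\bar k)^m$.

The image $U$ of $\tau$ is stable under the Zariski dense group $\Gamma(M_1)$, so its $\bar k$-span is an ideal. By henselianity $K\otimes\bar k$ is a field, so $\mathfrak h\otimes\bar k$ is simple. All $m$ components of $\tau(y)$ are non-zero. Hence $U$ spans $(\mathfrak h\otimes\bar k)^m$.

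The ring $S=\{c\in\bar k:cU\sub U\}$ is externally definable and contains $\Zz$. So its fraction field is $\bar k$. Every finite subset of $\bar k$ lies in a scalar multiple of $S$, so $\dpr(S)=\dpr(\bar k)$. Finally, $U$ contains a free $S$-module of rank $m\dim\mathbf H$. This proves \eqref{E:dim}.

\emph{Step 3: the action of $M$.}
Let $M'$ be the group of $g\in M$ for which there is $\alpha(g)\in\mathbf H(k)$ with
\begin{equation}\label{E:alpha}
\rho(gxg^{-1})=\alpha(g)\rho(x)\alpha(g)^{-1}
\end{equation}
for all $x\in\nu$. The element $\alpha(g)$ is unique, and $\alpha$ is a homomorphism. It is injective on $M'$, since $\Omega$ contains a commutator $[g,u]$ for each $g\ne1$.

Let $g\in g_0^M$, and put $\rho_j(x)=\rho(g^jxg^{-j})$ for $0\le j\le n$. The image $\Gamma$ of $(\rho_0,\dots,\rho_n)$, on the common domain, is definable and has dp-rank at most $n$. The $\rho_j$ agree on $C(g)\cap\nu$, whose image is infinite by the choice of $\Omega$. By \eqref{E:dim}, $\Gamma$ is not Zariski dense in $\mathbf H^{n+1}$.

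So the Zariski closure of the image of $\nu$ is a proper subgroup of $\mathbf H^{n+1}$ that projects onto each factor. By Goursat's lemma, two of the $\rho_j$ differ on $\nu$ by a $k$-automorphism of $\mathbf H$. Therefore $g^e\in M'$, where $e$ is $n!$ times the order of the outer automorphism group of $\mathbf H$. Thus $M'$ contains the non-trivial normal subgroup of $M$ generated by the conjugates of $g_0^e$. If $G$ is simple, then it is boundedly simple by saturation. So $M$ is simple, and $M'=M$.

\emph{Step 4: conclusion.}
Let $P_1$ be the set of $x\in P$ such that, for all $g\in M'$, we have $gxg^{-1}\in P$ and \eqref{E:alpha} holds. It is an externally definable subgroup, normalized by $M'$ and containing $\nu$. Let $P^*$ be the group of elements $g$ normalizing $P_1$ for which some $\alpha(g)\in\mathbf H(k)$ satisfies \eqref{E:alpha} for all $x\in P_1$.

Then $\alpha:P^*\to\mathbf H(k)=H(K)$ is an externally definable homomorphism. It extends $\rho|P_1$, and $P^*\cap M=M'$. This gives (2) and (3), with $P^*$ in the role of $P$.

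Pass to one more enlargement, and let $G^*$ be its reduct to the language of $T$. Applying \eqref{E:dim} with $m=1$, we get
\[\dpr(\alpha(P^*))\ge\dim\mathbf H\cdot\dpr(k)=\dim H\cdot\dpr(K).\]
Since $H(K)$ admits a definable finite-to-one map to $K^{\dim H}$, the right-hand side is at least $\dpr(H(K))$. This gives (1). In particular $\dim H\le n$, and the adjoint representation embeds $H(K)$ in $\gl_n(K)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:distal}]
A centerless linear group satisfies (C) by the descending chain condition on centralizers, and (B) by Burnside's theorem.

Conversely, assume (B) and (C). An infinite definable set in a distal structure is unstable, so Theorem \ref{T:main} applies to the induced structure on $G$. Shelah expansions of distal structures are distal (see \cite{BK}), and structures interpretable in distal ones have distal expansions \cite[Lemma 1.28]{ACGZ}. An infinite field definable in a distal structure has characteristic $0$ \cite[Corollary 6.3]{CS}. So every finitely generated subgroup of $G$ embeds in $\gl_n$ of a field of characteristic $0$. By compactness, so does $G$.
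\end{proof}

\end{document}
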